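\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\begin{document}
\title{Polarized 4-Manifolds, Scalar Curvature,\\ and Pseudo-Holomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun's estimate $\int s^2d\mu\ge 32\pi^2(c_1^+)^2$ is sharpened by three non-negative terms, one of which is the area of a pseudo-holomorphic curve. The new estimate holds for all adapted metrics. It is an identity whenever the metric is real-analytic or the harmonic representative of $c_1^+$ vanishes transversely. We also determine the closure of the set of possible values of $(\|s\|,\|W_+\|)/|c_1^+|$.
\end{abstract}

\section{Introduction}

In 1995, LeBrun \cite{L95} showed that a non-zero Seiberg-Witten invariant on a polarized 4-manifold forces every adapted metric to satisfy
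\begin{equation}\label{old1}
\int s^2\,d\mu\ge 32\pi^2(c_1^+)^2 ,
\end{equation}
with equality only for K\"ahler metrics of constant negative scalar curvature. He later \cite{L01} found a companion estimate involving the self-dual Weyl curvature. In terms of $L^2$ norms, it gives
\begin{equation}\label{old2}
\tfrac23\|s\|+\tfrac13\sqrt{24}\,\|W_+\|\ge 4\sqrt2\pi\,|c_1^+| .
\end{equation}
These remain the basic estimates for arbitrary metrics; see \cite{L06,L26}. One would like to know how much they lose for a given metric, and whether the same norms obey any better inequality.

Let $\omega$ be the harmonic representative of $-4\sqrt2\pi c_1^+$. We will prove that
$$\int s^2d\mu\ \ge\ 32\pi^2(c_1^+)^2+\int(s+|\omega|)^2d\mu+2\int\frac{|\nabla\omega|^2}{|\omega|}\,d\mu+16\sqrt2\pi\int_C\omega ,$$
where $C$ is a pseudo-holomorphic curve in the complement of the zeros of $\omega$. \emph{Equality} holds if these zeros are transverse or the metric is real-analytic. For the remaining smooth metrics we prove only the inequality. The same argument sharpens (\ref{old2}). We then show by examples that, up to closure, (\ref{old1}) and (\ref{old2}) are the only universal constraints on $(\|s\|,\|W_+\|)/|c_1^+|$.

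The closest earlier work is that of Taubes \cite{T99}. He constructed the curve $C$, and bounded its area in terms of $c_1\cdot[\omega]$ and $\int(|s|+|W_+|)|\omega|\,d\mu$, with an unspecified constant. Our main step is to compute this area exactly. When $\omega$ has no zeros, the computation is just Blair's formula \cite{Bl}; the issue is to show that the zero set contributes nothing. The resulting linear inequality, without its gradient and area terms, is due to LeBrun \cite{L97}. The gradient term is analogous to the one in Stern's inequality \cite{St} for harmonic 1-forms on 3-manifolds. Our examples use another idea of Taubes \cite{T92}, that of altering $W_+$ by attaching many small copies of $\overline{\mathbb{CP}}_2$.

\section{Harmonic Forms}

Let $M$ be a smooth compact connected oriented 4-manifold. As in \cite{L95}, a \emph{polarization} is a maximal positive subspace $H^+\subset H^2(M,\R)$, and a metric $g$ is \emph{adapted} to it if its self-dual harmonic forms represent $H^+$. We split classes as $\alpha=\alpha^++\alpha^-$ and put $|\alpha^\pm|=|(\alpha^\pm)^2|^{1/2}$. Our Laplacian is $\Delta=d^*d$. Norms are normalized so that a K\"ahler form has length $\sqrt2$ and a K\"ahler metric has $|W_+|^2=s^2/24$.

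Fix $g$ and a self-dual harmonic form $\omega\not\equiv0$. Its zero set $Z$ has measure zero, by unique continuation. Set $h=|\omega|$, and on $U=M-Z$ set
$$n=\omega/h,\qquad w=\langle W_+n,n\rangle .$$
The metric $\hat g=2^{-1/2}hg$ on $U$ is almost-K\"ahler, with symplectic form $\omega$. Let $J$ be its almost-complex structure and $K$ its canonical bundle. The Levi-Civita connection of $\hat g$ induces a connection on $K^{-1}\cong n^\perp\subset\Lambda^+$. Its real curvature form $\rho$ represents $-2\pi c_1(K)$, and the pointwise form of Blair's formula \cite{Bl,L13} is
\begin{equation}\label{blair}
\rho\wedge\omega=(\hat s/3+\hat w)\,d\hat\mu ,
\end{equation}
where hats refer to $\hat g$. We will be concerned with the quantity
$$E(\omega)=\int_U\Big(sh+\frac{|\nabla\omega|^2}{h}\Big)d\mu .$$

\begin{lem}\label{int}
The functions $|\nabla\omega|^2/h$ and $h|\rho|$ are integrable on $U$, and
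\begin{align}
\int_U h|\nabla n|^2d\mu&=\int_U(2w-s/3)\,h\,d\mu ,\label{weitz}\\
2\sqrt2\int_U\rho\wedge\omega&=E(\omega).\label{chern}
\end{align}
\end{lem}

\begin{proof}
Put $q=2w-s/3$. The Weitzenb\"ock formula for $\omega$ says that $\frac12\Delta h^2+|\nabla\omega|^2=qh^2$. Dividing by $h_\epsilon=(h^2+\epsilon^2)^{1/2}$ and integrating gives
$$\int\frac{|\nabla\omega|^2-|dh_\epsilon|^2}{h_\epsilon}\,d\mu=\int\frac{qh^2}{h_\epsilon}\,d\mu .$$
By Seaman's refined Kato inequality \cite{Se}, $|dh_\epsilon|^2\le|dh|^2\le\frac23|\nabla\omega|^2$. Monotone convergence therefore shows that $|\nabla\omega|^2/h$ is integrable. Since $|\nabla\omega|^2=|dh|^2+h^2|\nabla n|^2$, dominated convergence then gives (\ref{weitz}). In particular, the function $\Delta h=qh-h|\nabla n|^2$ on $U$ is integrable, with integral zero.

The form $\rho$ consists of a component of the curvature of $\hat g$ and a quadratic expression in $\hat\nabla\omega$. Measured with $g$, it is thus
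$$O(1+|\nabla^2\log h|+|d\log h|^2+|\nabla n|^2).$$
Hence $h|\rho|=O(1+|\nabla\omega|^2/h)$ is integrable. Finally, for $\hat g=u^2g$ we have $\hat s=u^{-3}(6\Delta u+su)$ and $\hat w=u^{-2}w$, so (\ref{blair}) becomes
$$2\sqrt2\,\rho\wedge\omega=\big(2\Delta h+|dh|^2/h+sh+qh\big)\,d\mu .$$
Integration and (\ref{weitz}) now yield (\ref{chern}).
\end{proof}

To give (\ref{chern}) a cohomological meaning, we need some control of $Z$.

\begin{defn}
The form $\omega$ is \emph{tame} if near each point of $Z$ there are smooth coordinates, and a vector-valued real-analytic function $f$ of these coordinates, such that $h=O(|f|)$ and $|f|=O(h)$.
\end{defn}

\noindent{\bf Example.} If $\omega$ is transverse to the zero section of $\Lambda^+$, its three components may be used as coordinates, so it is tame. If $g$ is real-analytic, then so is $\omega$, which is therefore tame however degenerate its zeros may be.

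\medskip
We say that a 2-current $S$ on $U$ has \emph{finite energy} if it has locally finite mass and $\int h\,d\|S\|<\infty$. Smooth 2-forms are regarded as currents via the wedge product.

\begin{lem}\label{stokes}
If $\omega$ is tame, there is a smooth closed 2-form $\omega_c$ with compact support in $U$ such that $S(\omega)=S(\omega_c)$ for every closed current $S$ of finite energy on $U$.
\end{lem}

\begin{proof}
Call a measurable form $\eta$ on an open subset of $M$ \emph{small} if $\eta$ and its distributional derivative $d\eta$ are both locally $O(h)$.

\medskip\noindent\emph{A local homotopy.}
Let $B$ be a small coordinate ball as in the definition, and let $G\subset\R^5$ be the union of $B\times\{0\}$ and the graph of $|f|$. These two sheets meet along $Z\cap B$. We use two facts about subanalytic sets, both stated in \cite[\S2]{VV}.
\begin{itemize}
\item (Mostowski, Parusi\'nski.) The set $G$ has a finite stratification, with $Z\cap B$ a union of strata, which is locally bi-Lipschitz trivial. That is, each point $p$ of a stratum $\Sigma$ has a neighborhood which is bi-Lipschitz, compatibly with the strata, to the product of an open set in $\Sigma$ and a subanalytic slice through $p$.
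\item (G.~Valette.) A small ball about a point $p$ of a subanalytic set has a Lipschitz contraction $r_t$, with $r_1=\mathrm{id}$ and $r_0\equiv p$, which moves $x$ at speed $O(|x-p|)$ and is an open embedding for each $t>0$.
\end{itemize}
Let $p\in\Sigma\subset Z$, and let $\delta$ denote distance to $\Sigma$. Contracting the slice gives a Lipschitz homotopy $F_t$ of a neighborhood of $p$ in $G$. It has speed $O(\delta)$, the map $F_1$ is the identity, and $F_0$ takes values in $\Sigma$.

By invariance of domain, $Z\cap B$ is exactly the set where $G$ is not a topological manifold. So $F_t$ preserves $Z$ and its complement for $t>0$, and by continuity it preserves each sheet. Restrict it to the sheet $B$. Since $|f|$ is Lipschitz,
$$|f|(F_tx)=O\big(|F_t(x,0)-F_t(x,|f(x)|)|\big)=O(|f(x)|).$$
Thus $h\circ F_t=O(h)$, uniformly in $t$, on a neighborhood $V_p$ of $p$. By local triviality, we may assume that $V_p$ meets no other stratum of dimension $\le\dim\Sigma$. (For transverse $\omega$, the radial contraction of a tubular neighborhood of $Z$ already has these properties.)

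It follows that any small form $\eta$ on $B$ can be written on $V_p$ as
\begin{equation}\label{poin}
\eta=d\alpha+\beta,\qquad \alpha,\beta=O(\delta h),\qquad \beta=0\ \text{ if }\ d\eta=0 .
\end{equation}
Indeed, let $\eta_j$ be the mollification of $\eta$ at scale $1/j$, so that $\eta_j$ and $d\eta_j$ are $O(h+1/j)$. The homotopy operator $I$ of $F$ satisfies
$$\eta_j-F_0^*\eta_j=dI\eta_j+I\,d\eta_j .$$
Here $F_0^*\eta_j=O(1/j)$, while $I\eta_j$ and $I\,d\eta_j$ are $O(\delta(h+1/j))$. Weak-$*$ limits give (\ref{poin}). The forms $\alpha$ and $\beta$ are again small. Since $F_t$ fixes $p$, the argument also applies to germs at $p$.

\medskip\noindent\emph{Stokes' theorem.}
Let $S$ be a smooth closed 2-form of finite energy on $U$. We claim that $S(d\lambda)=0$ for every small 1-form $\lambda$ on $M$. By a partition of unity, we may assume that $\lambda$ has compact support in a ball $B$ as above. The claim is clear if the support misses $Z$. Otherwise we use downward induction on the least dimension $j$ of a stratum of $Z$ meeting the support; compare \cite{VV}.

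A further partition of unity reduces us to the case of support in $V_p$, where $p\in\Sigma$ and $\dim\Sigma=j$. Write $\lambda=d\alpha+\beta$ as in (\ref{poin}), and choose $\phi\in C^\infty_c(V_p)$ equal to 1 on the support of $\lambda$. Then
$$\lambda'=\lambda-d(\phi\alpha)=\phi\beta-\alpha\,d\phi$$
is $O(\delta h)$, and $d\lambda'=d\lambda$. Let $\chi_\epsilon$ be a function of $\delta$ which is $0$ for $\delta\le\epsilon$ and $1$ for $\delta\ge2\epsilon$, with $|d\chi_\epsilon|=O(1/\epsilon)$. By induction, $S(d(\chi_\epsilon\lambda'))=0$. The forms $d(\chi_\epsilon\lambda')$ are uniformly $O(h)$ and converge to $d\lambda$ on $U$. The claim follows by dominated convergence.

\medskip\noindent\emph{The form $\omega_c$.}
The small forms constitute a complex of sheaves of $C^\infty$-modules, whose restrictions to $Z$ are therefore soft. By (\ref{poin}), this complex is exact at each point of $Z$, in every degree. Its complex of sections over $Z$ is therefore exact, so $\omega=d\lambda$ near $Z$ for some small $\lambda$. Cutting off $\lambda$, we obtain a closed form $\omega-d\lambda$ with compact support in $U$. Let $\omega_c$ be a smooth representative of its class in $H^2_c(U)$. The claim shows that $S(\omega)=S(\omega_c)$ when $S$ is smooth.

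For general $S$, apply de Rham's smoothing operator \cite[\S15]{dR}. This is a locally finite composition of operators, each of which averages over compactly supported diffeomorphisms as $C^1$-close to the identity as we please. Arrange that the $i$-th multiplies the energy of any current by at most $1+2^{-i}$. Each step changes $S$ by a compactly supported boundary, and so preserves $S(\omega)$ and $S(\omega_c)$. The energy outside large compact sets stays uniformly small, so both values are also preserved in the limit. The limit is a smooth closed form of finite energy, and the lemma follows.
\end{proof}

\section{Seiberg-Witten Theory}

Let $c$ be a spin$^c$ structure on $M$ with determinant line bundle $L$, and let $\gamma$ be a smooth closed form representing $c_1=c_1(L)$. Write $n_c(M,\omega)$ for the Seiberg-Witten invariant computed with Taubes' perturbation, for which a reducible solution would satisfy $iF_A^+=r\omega$, where $r\gg0$. If $b_+>1$, this is the usual invariant. If $b_+=1$, it depends only on the component of the positive cone containing $[\omega]$. When $c_1\cdot[\omega]<0$ there are no reducibles for any $r\ge0$, and so $n_c(M,\omega)$ equals the invariant $n_c(M,H^+)$ of \cite{L95}.

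A \emph{curve} will mean a locally finite, possibly empty, sum $C=\sum m_aC_a$. Here the $m_a$ are positive integers, and each $C_a$ is the image of a connected Riemann surface under a proper, generically injective $J$-holomorphic map to $U$. We say that $C$ is \emph{dual to $c$} if $2C$ is Poincar\'e dual to $c_1(L\otimes K)\in H^2(U,\R)$. Explicitly,
\begin{equation}\label{dual}
2\int_C\eta=\int_U\Big(\gamma-\frac{\rho}{2\pi}\Big)\wedge\eta
\end{equation}
for every closed 2-form $\eta$ with compact support in $U$. We need the following part of \cite[Theorem 2.3]{T99}, which makes no assumption about $Z$.

\begin{thm}[Taubes]\label{taubes}
If $n_c(M,\omega)\ne0$, there is a curve $C=\sum m_aC_a$ dual to $c$ such that $\int_{C_a}\omega<\infty$ for every $a$.
\end{thm}

We can now compute its area.

\begin{thm}\label{lin}
Let $\omega\not\equiv0$ be a self-dual harmonic form on $(M,g)$ with $n_c(M,\omega)\neq0$. Then there is a curve $C$ dual to $c$ such that
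\begin{equation}\label{linear}
\int\Big(s|\omega|+\frac{|\nabla\omega|^2}{|\omega|}\Big)d\mu+8\sqrt2\pi\int_C\omega\ \le\ 4\sqrt2\pi\,c_1\cdot[\omega],
\end{equation}
with equality if $\omega$ is tame.
\end{thm}

\begin{proof}
Suppose first that $\omega$ is tame, and take $C$ from Theorem \ref{taubes}. The currents $C_a$, $\gamma$ and $\rho$ are closed and have finite energy, the last by Lemma \ref{int}. By Lemma \ref{stokes}, each takes the same value on $\omega$ as on $\omega_c$. So (\ref{dual}), applied to $\omega_c$, and (\ref{chern}) give
$$2\int_C\omega=c_1\cdot[\omega]-\frac{E(\omega)}{4\sqrt2\pi},$$
which is the asserted equality.

In general, $(g,\omega)$ is a $C^\infty$ limit of pairs $(g_k,\omega_k)$ in which $\omega_k$ is self-dual and harmonic for $g_k$ and vanishes transversely; see \cite{Ho} and \cite[\S2f]{T99}. For large $k$ we have $n_c(M,\omega_k)\ne0$, and hence curves $C_k$ for which equality holds. Since $E(\omega_k)\ge\int s_k|\omega_k|\,d\mu_k$ is bounded below, the areas $\int_{C_k}\omega_k$ are bounded above. The $C_k$ thus have bounded mass on each compact subset of $U$. By Federer-Fleming compactness, a subsequence converges to a locally integral cycle $C$ in $U$.

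For $0\le\chi\in C_c^\infty(U)$, lower semicontinuity of mass gives
$$\int\chi\,d\|C\|_{\hat g}\le\lim\int_{C_k}\chi\,\omega_k=\int_C\chi\,\omega .$$
By Wirtinger's inequality, almost all tangent planes of $C$ are therefore positively oriented complex lines. Such a cycle in an almost-K\"ahler manifold is a curve, by the regularity theorem of Rivi\`ere and Tian \cite{RT}. Equation (\ref{dual}) passes to the limit. Finally, $\int_C\omega\le\liminf\int_{C_k}\omega_k$, while $E(\omega)\le\liminf E(\omega_k)$ by Fatou's lemma. This proves (\ref{linear}).
\end{proof}

Our main result follows by completing a square.

\begin{thm}\label{main}
Let $(M,H^+)$ be a polarized 4-manifold, and let $c$ be a spin$^c$ structure with $c_1^+\ne0$ and $n_c(M,H^+)\neq0$. Let $g$ be any adapted metric, and let $\omega$ be the harmonic representative of $-4\sqrt2\pi c_1^+$. Then there is a curve $C$ dual to $c$ such that
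$$\int s^2d\mu\ \ge\ 32\pi^2(c_1^+)^2+\int(s+|\omega|)^2d\mu+2\int\frac{|\nabla\omega|^2}{|\omega|}\,d\mu+16\sqrt2\pi\int_C\omega .$$
Equality holds whenever $\omega$ is tame. In particular, it holds if $\omega$ vanishes transversely or if $g$ is real-analytic.
\end{thm}

\begin{proof}
We have $-4\sqrt2\pi\,c_1\cdot[\omega]=32\pi^2(c_1^+)^2=\|\omega\|^2>0$. So Theorem \ref{lin} applies, and says that
\begin{equation}\label{norm}
-\int sh\,d\mu\ \ge\ \|\omega\|^2+\int\frac{|\nabla\omega|^2}{h}\,d\mu+8\sqrt2\pi\int_C\omega ,
\end{equation}
with equality in the tame case. Now substitute this into
$$\int s^2d\mu=\int(s+h)^2d\mu-2\int sh\,d\mu-\|\omega\|^2 .\qedhere$$
\end{proof}

The first two remainder terms both vanish only if $\omega$ is parallel and $s=-|\omega|$. Theorem \ref{main} is thus strictly stronger than (\ref{old1}) for every metric other than a K\"ahler metric of constant negative scalar curvature.

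For non-tame $\omega$, the only possible loss is area of the $C_k$ escaping into $Z$. Indeed, the Kato inequality gives $|\nabla\omega_k|^2/h_k\le3h_k|\nabla n_k|^2$, and (\ref{weitz}) shows that the integrals of these majorants converge to the integral of their limit. Hence $E(\omega_k)\to E(\omega)$. So both theorems are identities for \emph{every} smooth metric if $\int_C\omega$ is replaced by $\lim\int_{C_k}\omega_k$. We do not know whether area can actually escape.

The area term detects whether $\omega$ is symplectic.

\begin{cor}
Under the hypotheses of Theorem \ref{lin}, $E(\omega)\le4\sqrt2\pi\,c_1\cdot[\omega]$. Equality implies that $c_1(L\otimes K)=0$ in $H^2(U,\R)$, and the converse holds for tame $\omega$. If $\omega$ is transverse to the zero section, equality holds iff $\omega$ is a symplectic form on $M$ with real first Chern class $c_1$.
\end{cor}

\begin{proof}
Equality forces $C$ to be empty, and the class then vanishes by (\ref{dual}). Conversely, if the class vanishes and $\omega$ is tame, then $\int_C\omega=\int_C\omega_c=0$. On a small 2-sphere linking a transverse zero circle, $L$ is trivial but $K$ has degree $\pm2$, by \cite[Lemma 2.1]{T99}. This gives the last assertion.
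\end{proof}

\section{Weyl Curvature}

Equation (\ref{weitz}) lets us exchange part of the gradient term for Weyl curvature.

\begin{cor}\label{weyl}
In the setting of Theorem \ref{main},
$$-\int\big(\tfrac23s+2w\big)|\omega|\,d\mu\ \ge\ 32\pi^2(c_1^+)^2+\int\frac{\big|d|\omega|\big|^2}{|\omega|}\,d\mu+8\sqrt2\pi\int_C\omega ,$$
with equality if $\omega$ is tame.
\end{cor}

\begin{proof}
Subtract (\ref{weitz}) from (\ref{norm}).
\end{proof}

The function $w$ is at least the lowest eigenvalue of $W_+$, which in turn is at least $-\sqrt{2/3}\,|W_+|$. Discarding the last two terms and applying Cauchy-Schwarz thus recovers (\ref{old2}). In terms of
$$X=\frac{\|s\|}{4\sqrt2\pi|c_1^+|},\qquad Y=\frac{\sqrt{24}\,\|W_+\|}{4\sqrt2\pi|c_1^+|},$$
the estimates (\ref{old1}) and (\ref{old2}) say that $X\ge1$ and $2X+Y\ge3$. K\"ahler metrics of constant negative scalar curvature give only the corner $(1,1)$. Corollary \ref{weyl} suggests looking for the rest of the edge $2X+Y=3$ near almost-K\"ahler metrics.

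\begin{thm}\label{region}
As $(M,H^+,c,g)$ ranges over all data satisfying the hypotheses of Theorem \ref{main}, the pairs $(X,Y)$ form a dense subset of
$$\{X\ge1,\quad Y\ge0,\quad 2X+Y\ge3\}.$$
This remains true if we allow only symplectic manifolds with their canonical spin$^c$ structures.
\end{thm}

\begin{proof}
Fix $t\ge4$. The main task is to approximate the point $(1+2/t,\,1-4/t)$.

\medskip\noindent\emph{The background.}
Let $N$ be the product of a circle with the mapping torus of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. It carries the almost-K\"ahler structure
$$g=e^{2u_3}du_1^2+e^{-2u_3}du_2^2+du_3^2+du_4^2,\qquad\omega=du_1\wedge du_2+du_3\wedge du_4 ,$$
whose volume we call $V$. We have $b_+(N)=1$. The evident orthonormal frame is global, so $c_1(N)=0$. The curvature operator is diagonal in this frame, with sectional curvatures $K_{12}=1$, $K_{13}=K_{23}=-1$, and the others zero.

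Let $P$ be the endomorphism of $\Lambda^+$ which is $\frac16$ on $\omega$ and $-\frac1{12}$ on $\omega^\perp$. A K\"ahler metric has $W_+=sP$, whereas here
$$s=-2,\qquad W_+=4P .$$
We will blow up many points so as to subtract $t$ from $s$ and $tP$ from $W_+$.

\medskip\noindent\emph{The potential.}
Cut a fundamental parallelepiped of $N$ into $k=m^4$ equal cells, each of volume $v=V/k$. Let $p_i$ be their centers. Let $x_i$ be normal coordinates at $p_i$, in which $(g,J,\omega)$ agrees at the origin with the standard structure $(g_0,J_0,\omega_0)$ of $\mathbb C^2$. Fix $\Lambda\geq1$, and set
$$r=\Lambda/m,\qquad R=r^{7/5},\qquad a=tv/4\pi^2 .$$
We let $m\to\infty$, allowing implied constants to depend on $\Lambda$ and $t$. Thus $a$ and $1/k$ are comparable to $r^4$. The distance $\sigma$ to the nearest $p_i$ is $O(r)$, and the $p_i$ are separated by at least a fixed multiple of $r$. All local estimates below are made in the coordinates $x$ centered at the nearest $p_i$.

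Choose a smooth radial function $\Gamma$ on $\R^4-\{0\}$ which equals $\log|x|^2$ for $|x|\le\frac12$ and vanishes for $|x|\ge1$. The flat bi-Laplacian of $\log|x|^2$ is $-16\pi^2$ times the Dirac mass. Hence $\Delta_0^2\Gamma=16\pi^2b$ away from the origin, where $b\in C_c^\infty(\R^4)$ has integral 1. Put
$$\varphi=a\sum_i\Gamma(x_i/r).$$
Boundedly many terms are non-zero at each point, so $\partial^j\varphi=O(a\sigma^{-j})$ for $1\le j\le4$. Comparing the flat bi-Laplacians of neighboring charts gives
$$\tfrac14\Delta_0^2\varphi=t\sum_i v\,r^{-4}b(x_i/r)+o(1)$$
uniformly. The sum is a Riemann sum, of mesh $O(1/m)$, for an integral which tends to 1. Hence
\begin{equation}\label{riem}
|\tfrac14\Delta_0^2\varphi-t|\le\kappa/\Lambda+o(1),
\end{equation}
with $\kappa$ independent of $\Lambda$.

\medskip\noindent\emph{The gluing.}
We modify $g$, $\omega$ and $\varphi$ in each ball $|x|\le2R$. There $\omega=\omega_0+d\lambda$ with $\lambda=O(|x|^2)$. Also $\varphi=a\log|x|^2+\psi$, where $\psi$ is smooth and $\partial^j\psi=O(ar^{-j})$ for $j\ge1$. Let $\psi_2$ be the second-order Taylor polynomial of $\psi$. Then $|x|^2+\psi_2$ is the sum of a pluriharmonic function and a Hermitian form $Q=(1+O(r^2))|x|^2$. Put $\varphi_0=a\log Q+\psi_2$.

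Let $\chi$ be a fixed smooth function of $|x|/R$, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge2R$, and set
$$g'=g_0+\chi(g-g_0),\qquad\omega'=\omega_0+d(\chi\lambda),\qquad\varphi'=\varphi_0+\chi(\varphi-\varphi_0).$$
Let $J'$ be the $g'$-orthogonal almost-complex structure determined by the self-dual part of $\omega'$. For $j\le4$, we have
\begin{equation}\label{sizes}
\partial^j(g'-g_0)=O(\sigma^{2-j}),\qquad\partial^j(J'-J_0)=O(\sigma^{1-j})
\end{equation}
where $\sigma\ge R$. On the annuli $R\le\sigma\le2R$, Taylor's theorem gives
\begin{equation}\label{cut}
\partial^j(\varphi'-\varphi)=O\big(a(r^2+R^3r^{-3})R^{-j}\big)=O(rR^{3-j}).
\end{equation}
In particular, $\varphi'$ obeys the same derivative bounds as $\varphi$. Now define
$$\tilde g=g'+H,\qquad H=\tfrac14\big(\nabla'd\varphi'+J'^*\nabla'd\varphi'\big),\qquad\tilde\omega=\omega'-\tfrac14d(d\varphi'\circ J').$$
For $\sigma\le R$, this is the K\"ahler structure $\frac i2\partial\bar\partial(Q+a\log Q)$. It is the Burns metric \cite{L91}, which extends over the blow-up of the origin, has $s=0$ and $W_+=0$, and gives the exceptional curve area $\pi a$. For $\sigma\ge R$, the perturbations are $O(a/R^2)=o(1)$. For large $m$, we have thus defined a metric $\tilde g$ and a symplectic form $\tilde\omega$ on $M=N\#k\overline{\mathbb{CP}}_2$.

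\medskip\noindent\emph{The curvature.}
On $\{\sigma\ge R\}$ we have $\partial^jH=O(a\sigma^{-2-j})$ for $j\le2$. By (\ref{sizes}), replacing $(g',J')$ by $(g_0,J_0)$ in the definition of $H$ changes $\partial^2H$ by $O(a\sigma^{-3})$. After this replacement, $H$ is a K\"ahler variation of the flat metric. It therefore has linearized scalar curvature $-\frac14\Delta_0^2\varphi'$, and its linearized $W_+$ is this function times the value of $P$ at the origin. Both $s$ and $W_+$ have the form $A(g)\partial^2g+B(g)\partial g\,\partial g$, so
$$\tilde s=s'-\tfrac14\Delta_0^2\varphi'+O(e),\qquad\tilde W_+=W_+'-\tfrac14(\Delta_0^2\varphi')P+O(e),$$
where $e=a\sigma^{-3}+a^2\sigma^{-6}$. This error is negligible, since
$$\int_{\sigma\ge R}e^2d\mu=O\big(k(a^2R^{-2}+a^4R^{-8})\big)=O(r^{4/5}).$$
By (\ref{cut}), the squared $L^2$ norm of $\Delta_0^2(\varphi'-\varphi)$ on this region is $O(kr^2R^2)=O(r^{4/5})$ as well. Moreover, $g'$ has bounded curvature, and the balls $\{\sigma\le2R\}$ have total $g$-volume $o(1)$. Thus (\ref{riem}) and $|P|^2=1/24$ give
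\begin{equation}\label{upper}
\begin{aligned}
\|\tilde s\|&\le(t+2+\kappa/\Lambda)\sqrt V+o(1),\\
\sqrt{24}\,\|\tilde W_+\|&\le(t-4+\kappa/\Lambda)\sqrt V+o(1).
\end{aligned}
\end{equation}

\medskip\noindent\emph{The polarization.}
The form $\tilde g(J'\cdot,\cdot)$ is self-dual, and equals $\tilde\omega$ where $\sigma\le R$. Elsewhere the two differ by $O(|\nabla'J'||d\varphi'|)=O(a/\sigma)$, plus a term $O(R)$ supported in the annuli. So the class $\alpha=[\tilde\omega]$ satisfies
$$|\alpha^-|^2\le\|\tilde\omega^-\|^2=O\big(k(a^2r^2+R^6)\big)=O(r^{22/5})=o(1/k)$$
in the polarization of $\tilde g$. For the canonical spin$^c$ structure $c$ of $\tilde\omega$,
$$c_1\cdot\alpha=-k\pi a=-\frac{tV}{4\pi},\qquad c_1^2=-k,\qquad\alpha^2=2V-k\pi^2a^2 .$$
Hence $|\alpha^+|\to\sqrt{2V}$ and $|c_1^-|\le|c_1^+|+\sqrt k$, and it follows that
$$c_1\cdot\alpha^+\le-\frac{tV}{4\pi}+o(1)\,(1+|c_1^+|).$$
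As $b_+=1$, the left side is $\pm|c_1^+||\alpha^+|$. It is therefore negative for large $m$, and
\begin{equation}\label{lower}
4\sqrt2\pi|c_1^+|\ge t\sqrt V-o(1).
\end{equation}
By Taubes \cite{T94}, the invariant of $c$ in the chamber of the symplectic form is $\pm1$. Since $c_1\cdot\alpha^+<0$, this invariant is $n_c(M,H^+(\tilde g))$. So these examples satisfy our hypotheses.

Let $m\to\infty$ and then $\Lambda\to\infty$. By (\ref{upper}) and (\ref{lower}), we obtain a sequence with $\limsup X\le1+2/t$ and $\limsup Y\le1-4/t$. Since $2X+Y\ge3$, this sequence converges to $(1+2/t,1-4/t)$. The closure of our set thus contains the whole segment from $(1,1)$ to $(\frac32,0)$.

\medskip\noindent\emph{The rest of the region.}
It remains to increase $X$ and $Y$ independently, starting from any of these metrics $g$. Take a local coordinate $u$ and a compactly supported trace-free symmetric tensor $T\not\equiv0$ with $T(\nabla u,\cdot)=0$. The metrics $g+\epsilon^2\cos(u/\epsilon)\,T$ converge to $g$ in $C^1$, so their polarizations converge too. Their scalar curvatures converge uniformly to $s$. On the other hand, $W_+$ changes by $\cos(u/\epsilon)\,T'+o(1)$, where $T'\not\equiv0$ depends linearly on $T$. In the limit, $\|W_+\|^2$ increases by $\frac12\|T'\|^2$, which can be any positive number.

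Finally, conformal rescaling fixes $Y$ and $H^+$, while $\|s\|$ is continuous and unbounded on each conformal class. It therefore raises $X$ to any larger value.
\end{proof}

LeBrun \cite{L00} proved that $(1-\theta)X+\theta Y\ge1$ for $0\le\theta\le\frac13$. Theorem \ref{region} shows that this range is optimal, and gives the sharp constant beyond it.

\begin{cor}
For $0\le\theta\le1$, the infimum of $(1-\theta)X+\theta Y$ is $\min\{1,\frac32(1-\theta)\}$. Moreover, the constant $\frac23$ is best possible, among general adapted metrics, in LeBrun's estimate \cite{L01}
$$\frac1{4\pi^2}\int\Big(\frac{s^2}{24}+2|W_+|^2\Big)d\mu\ge\frac23(c_1^+)^2 .$$
\end{cor}

\begin{proof}
The linear function attains its minimum on the region at $(1,1)$ or at $(\frac32,0)$. The left side of the last inequality equals $\frac13(X^2+2Y^2)(c_1^+)^2$, and $X^2+2Y^2$ attains its minimum value $2$ at $(\frac43,\frac13)$.
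\end{proof}

\end{document}
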